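\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=2.75cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\rm (\alph*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\lebe}{\mathrm L}
\newcommand{\hold}{\mathrm C}
\newcommand{\besov}{\dot{\mathrm B}}
\newcommand{\imag}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\lin}{Lin}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

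\title[Limiting $\lebe^1$-estimates on halfspaces]{An elementary proof of the\\ limiting $\lebe^1$-estimate on halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gmeineder, Rai\c{t}\u{a} and Van Schaftingen that a $k$th order operator $\A$ satisfies
\[
\|D^{k-1}u\|_{\lebe^{\frac{n}{n-1}}(H^+)}\leq c\|\A u\|_{\lebe^1(H^+)}\quad\text{for }u\in\hold^\infty_c(\R^n,V)
\]
on a halfspace $H^+$ exactly when it is elliptic and boundary elliptic. The estimate is derived from a linear ordinary differential equation and an inequality on the real line. No trace theorem, extension theorem or full space estimate is used.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ and $W$ be finite dimensional real inner product spaces and let $k\geq1$. Given coefficients $A_\alpha\in\lin(V,W)$, we consider the differential operator on $\R^n$ and the symbol
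\begin{equation}\label{eq:A}
\A u=\sum_{|\alpha|=k}A_\alpha\partial^\alpha u,
\qquad
\A(\zeta)=\sum_{|\alpha|=k}\zeta^\alpha A_\alpha\quad\text{for }\zeta\in\CC^n.
\end{equation}
We are interested in the control that $\A u$ gives over $u$ on a halfspace $H_\nu^+=\{x\in\R^n\colon x\cdot\nu>0\}$, $\nu\in\mathbb S^{n-1}$, when no boundary values are prescribed.

Estimates for $D^ku$ in this setting go back to Aronszajn \cite{Aronszajn}. In $\lebe^1$ they fail in all nontrivial cases, by Ornstein's non-inequality \cite{Ornstein}. One may still ask for a bound on $D^{k-1}u$ in $\lebe^{n/(n-1)}$. Following the work of Bourgain and Brezis \cite{BB}, Van Schaftingen \cite{VS} proved that on $\R^n$ this bound characterizes the elliptic and canceling operators. Bounded domains were treated by Gmeineder and Rai\c{t}\u{a} \cite{GR}. For halfspaces, the answer is due to Gmeineder, Rai\c{t}\u{a} and Van Schaftingen:

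\begin{theorem}[{\cite[Thm.~1.1]{GRVS}}]\label{thm:main}
For $n\geq2$, $\nu\in\mathbb S^{n-1}$ and $\A$ as in \eqref{eq:A}, the following two statements are equivalent:
\begin{enumerate}
\item\label{itm:a} $\ker_\R\A(\xi)=\{0\}$ for all $\xi\in\R^n\setminus\{0\}$ \emph{(ellipticity)}, and $\ker_\CC\A(\xi+\imag\nu)=\{0\}$ for all $\xi\in\R^n$ \emph{(boundary ellipticity in direction $\nu$)}.
\item\label{itm:b} For some $c>0$ and all $u\in\hold_c^\infty(\R^n,V)$,
\[
\|D^{k-1}u\|_{\lebe^{\frac n{n-1}}(H_\nu^+)}\leq c\|\A u\|_{\lebe^1(H_\nu^+)}.
\]
\end{enumerate}
\end{theorem}

The proof of \ref{itm:a}$\Rightarrow$\ref{itm:b} in \cite{GRVS} begins with a refinement of Smith's representation formula \cite{Smith}, built from the Nullstellensatz, resultants and exterior powers. This yields trace estimates in Besov spaces. The extension theorems of Gagliardo and Uspenski\u{\i} then continue $u$ across the boundary. Finally, $\A$ is shown to be canceling, and the conclusion is drawn from the theorem of \cite{VS}, which in turn rests on Calder\'on--Zygmund theory and on estimates of Bourgain--Brezis type.

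The purpose of this note is to prove Theorem~\ref{thm:main} directly. Of the steps above we keep only the use of a representation formula, which we obtain by solving an ordinary differential equation. The tools are linear algebra, the Fourier transform of Schwartz functions, and the inequalities of Young and Minkowski.

After a rotation we may take $\nu=e_n$, so that $H_\nu^+=\R^n_+$. From now on we write $x=(x',t)\in\R^{n-1}\times\R$ and
\[
p\coloneqq\frac n{n-1},\qquad
I_\pm F(s)\coloneqq\int_0^\infty r^{-1/p}F(s\pm r)\dif r\quad\text{for }0\leq F\in\lebe^1(\R).
\]
The problem is reduced to one dimension by the following slice estimate:

\begin{theorem}\label{thm:slice}
Let $n\geq2$ and let $\A$ satisfy \ref{itm:a} with $\nu=e_n$. There is $c>0$ such that, for all $u\in\hold_c^\infty(\R^n,V)$ and $s>0$,
\[
\|D^{k-1}u(\,\cdot\,,s)\|_{\lebe^p(\R^{n-1})}\leq c\min\{I_+F(s),I_-F(s)\},
\]
where $F(t)\coloneqq\|\A u(\,\cdot\,,|t|)\|_{\lebe^1(\R^{n-1})}$ for $t\in\R$.
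\end{theorem}

The bound by $I_+F$ comes from integrating upwards from height $s$. The bound by $I_-F$ comes from integrating down to the boundary and then up again. Neither $I_+$ nor $I_-$ maps $\lebe^1$ to $\lebe^p$, since a point mass at $0$ produces the singularity $|s|^{-1/p}$. However, the two singularities lie on opposite sides of the mass. By cutting $F$ at its median, we show in Proposition~\ref{prop:min} that
\begin{equation}\label{eq:min}
\|\min\{I_+F,I_-F\}\|_{\lebe^p(\R)}\leq c\|F\|_{\lebe^1(\R)}.
\end{equation}
Together with Theorem~\ref{thm:slice}, this gives \ref{itm:b}.

Several ideas are borrowed. Kernels supported in a halfspace are taken from \cite{Smith,GRVS}, and the integrability of their slices is the key to the trace estimates of \cite{GRVS}. Slicing by parallel hyperplanes underlies Van Schaftingen's approach to $\lebe^1$-estimates \cite{VS04}. Integrating a first order system along curves is the method of Isett, Mao, Oh and Tao \cite{IMOT}, who extend work of Reshetnyak; for operators of the form \eqref{eq:A}, their method requires $\A(\zeta)$ to be injective for \emph{all} $\zeta\in\CC^n\setminus\{0\}$. Our kernels are built with the observability Gramian of Kalman \cite{Kalman} and the eigenvector test of Hautus \cite{Hautus}, and they are normalized as in Calder\'on's reproducing formula \cite{Calderon}. Lastly, \eqref{eq:min} is one of Maz'ya's $\Phi$-inequalities and can also be deduced from a much more general theorem of Stolyarov \cite[Thm.~2.1]{Stolyarov}. His proof, like ours, exploits the decrease of the sum of $p$th powers of masses under subdivision. What we add is the construction in Theorem~\ref{thm:rep}, the reduction in Theorem~\ref{thm:slice} and the bisection proof of \eqref{eq:min}. None of the results just cited is assumed below.

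Section~\ref{sec:rep} contains the representation formula and Section~\ref{sec:conv} the proof of \eqref{eq:min}. Theorems~\ref{thm:slice} and~\ref{thm:main} are proved in Section~\ref{sec:sob}. Section~\ref{sec:trace}, which is not needed for these proofs, derives trace estimates from the same formula and gives two examples.

\section{First order systems and a representation formula}\label{sec:rep}

We complexify all vector spaces and linear maps without changing notation. Condition~\ref{itm:a} with $\nu=e_n$ is then equivalent to
\begin{equation}\tag{E}\label{eq:E}
\ker_\CC\A(\xi,z)=\{0\}\quad\text{for all }(\xi,z)\in(\R^{n-1}\times\CC)\setminus\{0\}.
\end{equation}
Indeed, real $z$ correspond to ellipticity, and nonreal $z$ correspond to boundary ellipticity after division of $(\xi,z)$ by $\Im z$. Henceforth $\xi$ denotes a point of $\R^{n-1}$.

\subsection{Reduction to first order}
We regard $D^{k-1}u=(\partial^\beta u)_{|\beta|=k-1}$ as a map into the space $X$ of families $b=(b_\beta)_{|\beta|=k-1}$ with $b_\beta\in V$. The following device is standard.

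\begin{lemma}\label{lem:first}
If $\A$ satisfies \eqref{eq:E}, then there is an operator $\BB=\sum_{j=1}^nB_j\partial_j$ from $X$ to a finite dimensional space $Y=W\times Z$ which satisfies \eqref{eq:E} and
\[
\BB D^{k-1}u=(\A u,0)\quad\text{for }u\in\hold^\infty(\R^n,V).
\]
\end{lemma}

\begin{proof}
For $k=1$ take $\BB=\A$. For $k\geq2$, split off one derivative from each $\partial^\alpha$ to write $\A=\A_1D^{k-1}$ with $\A_1$ of first order, and put
\begin{equation}\label{eq:B}
\BB v\coloneqq\Big(\A_1v,\ \big(\partial_lv_{\gamma+e_j}-\partial_jv_{\gamma+e_l}\big)_{|\gamma|=k-2,\ 1\leq j,l\leq n}\Big).
\end{equation}
Then $\BB D^{k-1}u=(\A u,0)$. Suppose that $\BB(\zeta)b=0$, where $\zeta\in\R^{n-1}\times\CC$ and $\zeta_j\neq0$. Then $b_{\gamma+e_l}=(\zeta_l/\zeta_j)b_{\gamma+e_j}$ for all $\gamma$ and $l$. Repeated use of this relation gives $b_\beta=\zeta^\beta a$ for all $\beta$, with $a\coloneqq\zeta_j^{1-k}b_{(k-1)e_j}$. Thus $\A(\zeta)a=\A_1(\zeta)b=0$, so $a=0$ and $b=0$.
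\end{proof}

\subsection{The representation formula}
We abbreviate $v(t)\coloneqq v(\,\cdot\,,t)$. Convolutions and the Fourier transform $\widehat v(\xi,t)=\int\ee^{-\imag x'\cdot\xi}v(x',t)\dif x'$ act on $x'$ only. For a function $\Phi$ on $\R^{n-1}$ and $t\in\R\setminus\{0\}$ we set $\Phi_t(x')\coloneqq|t|^{1-n}\Phi(x'/t)$. Since $(n-1)(1-\frac1p)=\frac1p$, we have
\begin{equation}\label{eq:scaling}
\widehat{\Phi_t}(\xi)=\widehat\Phi(t\xi),\qquad
\|\Phi_t\|_{\lebe^1}=\|\Phi\|_{\lebe^1},\qquad
\|\Phi_t\|_{\lebe^p}=|t|^{-1/p}\|\Phi\|_{\lebe^p}.
\end{equation}
The next result is a substitute for the fundamental theorem of calculus in the normal direction. It will be used with both signs of $t$.

\begin{theorem}\label{thm:rep}
Let $\BB=\sum_{j=1}^nB_j\partial_j$ be an operator from $X$ to $Y$ that satisfies \eqref{eq:E}. There are Schwartz functions $\Psi\colon\R^{n-1}\to\lin(X,X)$ and $\Phi\colon\R^{n-1}\to\lin(Y,X)$ such that, for $v\in\hold_c^\infty(\R^n,X)$ and $f\coloneqq\BB v$,
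\begin{equation}\label{eq:rep}
v(s)=\Psi_t*v(s+t)+\int_0^t\Phi_r*f(s+r)\dif r\quad\text{for all }s\in\R,\ t\in\R\setminus\{0\}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: An evolution equation and a constraint.}
By \eqref{eq:E}, the map $B_n=\BB(0,1)$ has a left inverse $M$. Put
\[
P\coloneqq\id-B_nM,\qquad L(\xi)\coloneqq-\imag M\BB(\xi,0),\qquad C(\xi)\coloneqq\imag P\BB(\xi,0).
\]
Both $L$ and $C$ are linear in $\xi$. Applying $M$ and $P$ to $\widehat f=B_n\partial_t\widehat v+\imag\BB(\xi,0)\widehat v$ gives
\begin{equation}\label{eq:ode}
\partial_t\widehat v-L(\xi)\widehat v=M\widehat f,\qquad C(\xi)\widehat v=P\widehat f.
\end{equation}
Moreover, if $\xi\neq0$ and $b\neq0$ satisfy $L(\xi)b=\lambda b$ with $\lambda\in\CC$, then by \eqref{eq:E}
\begin{equation}\label{eq:hautus}
C(\xi)b=\imag\BB(\xi,0)b+\lambda B_nb=\imag\BB(\xi,-\imag\lambda)b\neq0.
\end{equation}

\emph{Step 2: The Gramian.}
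Fix $\rho\in\hold_c^\infty((1,2))$ with $\rho\geq0$ and $\rho\not\equiv0$. Let $Q(\xi)\coloneqq C(\xi)\ee^{L(\xi)}$, so that $Q(r\xi)=rC(\xi)\ee^{rL(\xi)}$, and define
\[
G(\xi)\coloneqq\int_0^\infty\rho(r|\xi|)\,Q(r\xi)^*Q(r\xi)\,\frac{\mathrm dr}r\quad\text{for }\xi\neq0.
\]
This function is smooth, and $G(r\xi)=G(\xi)$ for $r>0$. We claim that $G(\xi)$ is invertible. As the integrand is positive semidefinite, $\ker G(\xi)$ consists of those $b$ for which $C(\xi)\ee^{rL(\xi)}b=0$ on the nonempty open set $\{r\colon\rho(r|\xi|)>0\}$. Differentiation in $r$ shows that this space is invariant under $L(\xi)$. If it were nontrivial, it would contain an eigenvector $b$ of $L(\xi)$, and then $C(\xi)b=0$, contradicting \eqref{eq:hautus}.

Therefore $\Theta(\xi)\coloneqq\rho(|\xi|)G(\xi)^{-1}Q(\xi)^*$ defines a smooth function on $\R^{n-1}$ supported in $\{1<|\xi|<2\}$, and
\begin{equation}\label{eq:calderon}
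\int_0^\infty\Theta(r\xi)C(\xi)\ee^{rL(\xi)}\dif r=G(\xi)^{-1}G(\xi)=\id\quad\text{for }\xi\neq0.
\end{equation}

\emph{Step 3: A compactly supported integrating factor.}
For $\xi\in\R^{n-1}$ define
\[
\psi(\xi)\coloneqq\Big(\id-\int_0^1\Theta(r\xi)C(\xi)\ee^{rL(\xi)}\dif r\Big)\ee^{-L(\xi)},
\qquad
\varphi(\xi)\coloneqq\Theta(\xi)P-\psi(\xi)M.
\]
These functions are smooth, and $\psi(0)=\id$. If $|\xi|\geq2$, then $\Theta(r\xi)=0$ for $r\geq1$, so $\psi(\xi)=0$ by \eqref{eq:calderon}. Hence $\psi$ and $\varphi$ have compact support, and they are the Fourier transforms of Schwartz functions $\Psi$ and $\Phi$.

For every $t\in\R$, the linearity of $L$ and $C$ and a change of variable give
\[
\psi(t\xi)=\Big(\id-\int_0^t\Theta(r\xi)C(\xi)\ee^{rL(\xi)}\dif r\Big)\ee^{-tL(\xi)}.
\]
Thus $\partial_t[\psi(t\xi)]=-\Theta(t\xi)C(\xi)-\psi(t\xi)L(\xi)$, and \eqref{eq:ode} yields
\[
\partial_t\big[\psi(t\xi)\widehat v(\xi,s+t)\big]
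=\big(\psi(t\xi)M-\Theta(t\xi)P\big)\widehat f(\xi,s+t)
=-\varphi(t\xi)\widehat f(\xi,s+t).
\]
Integrating from $0$ to $t$, we obtain
\[
\widehat v(\xi,s)=\psi(t\xi)\widehat v(\xi,s+t)+\int_0^t\varphi(r\xi)\widehat f(\xi,s+r)\dif r.
\]
By \eqref{eq:scaling}, the integral in \eqref{eq:rep} converges absolutely in $\lebe^1(\R^{n-1})$, and the last identity says that the two sides of \eqref{eq:rep} have the same Fourier transform.
\end{proof}

\section{An estimate on one-sided convolution operators}\label{sec:conv}

We turn to \eqref{eq:min}. In this section it only matters that $1<p<\infty$.

\begin{proposition}\label{prop:min}
There is $c=c(p)>0$ such that, for all $0\leq F\in\lebe^1(\R)$,
\[
\|\min\{I_+F,I_-F\}\|_{\lebe^p(\R)}\leq c\|F\|_{\lebe^1(\R)}.
\]
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1$. Define $I_\pm^\varepsilon$ like $I_\pm$, but with the integral restricted to $\varepsilon<r<1/\varepsilon$, and set $TF\coloneqq\min\{I_+^\varepsilon F,I_-^\varepsilon F\}$. The operator $T$ is positively $1$-homogeneous, and it commutes with translations and with the reflection $s\mapsto-s$. By Young's inequality,
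\[
\kappa\coloneqq\sup\big\{\|TF\|_{\lebe^p(\R)}\colon F\geq0,\ \|F\|_{\lebe^1(\R)}=1\big\}<\infty.
\]
By monotone convergence, it suffices to bound $\kappa$ independently of $\varepsilon$.

Let $F\geq0$ have integral $2$. After a translation, its parts $F_-\coloneqq F\mathbf 1_{(-\infty,0)}$ and $F_+\coloneqq F\mathbf 1_{(0,\infty)}$ each have integral $1$. For $s>0$, the mass of $F_-$ lies to the left of $s$ at distance at least $s$, so
\[
I_+^\varepsilon F(s)=I_+^\varepsilon F_+(s),\qquad I_-^\varepsilon F(s)\leq I_-^\varepsilon F_+(s)+s^{-1/p}.
\]
It follows that
\[
TF(s)\leq TF_+(s)+\min\{I_+F_+(s),s^{-1/p}\}\quad\text{for }s>0.
\]
To estimate the last term, we use $\min\{a,b\}^p\leq ab^{p-1}$ and Fubini's theorem:
\begin{align*}
\int_0^\infty\min\{I_+F_+(s),s^{-1/p}\}^p\dif s
&\leq\int_0^\infty F_+(t)\int_0^t(t-s)^{-1/p}s^{1/p-1}\dif s\dif t\\
&=\int_0^1(1-\sigma)^{-1/p}\sigma^{1/p-1}\dif\sigma\eqqcolon J<\infty.
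\end{align*}
Hence $\|TF\|_{\lebe^p(0,\infty)}\leq\kappa+J^{1/p}$, and by reflection the same bound holds on $(-\infty,0)$. Adding the $p$th powers and taking the supremum over $F$, we find
\[
2\kappa\leq2^{1/p}\big(\kappa+J^{1/p}\big).
\]
Since $\kappa<\infty$ and $p>1$, this gives $\kappa\leq J^{1/p}/(2^{1-1/p}-1)$.
\end{proof}

\section{Proofs of the slice and Sobolev estimates}\label{sec:sob}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
We apply Theorem~\ref{thm:rep} to the operator $\BB$ of Lemma~\ref{lem:first} and to $v\coloneqq D^{k-1}u$. Then $f=(\A u,0)$, so $\|f(t)\|_{\lebe^1}=F(t)=F(-t)$ for $t\geq0$.

For large $t$ we have $v(s+t)=0$, and \eqref{eq:rep} becomes
\begin{equation}\label{eq:up}
v(s)=\int_0^\infty\Phi_r*f(s+r)\dif r\quad\text{for }s\geq0.
\end{equation}
The inequalities of Minkowski and Young and \eqref{eq:scaling} give $\|v(s)\|_{\lebe^p}\leq c\,I_+F(s)$.

Next, for $s>0$ we take $t=-s$ in \eqref{eq:rep} and substitute \eqref{eq:up} for $v(0)$:
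\[
v(s)=-\int_0^s\Phi_{-r}*f(s-r)\dif r+\int_0^\infty\Psi_{-s}*\Phi_r*f(r)\dif r.
\]
In Young's inequality for $\Psi_{-s}*\Phi_r$, either factor may be placed in $\lebe^1$. So by \eqref{eq:scaling},
\[
\|\Psi_{-s}*\Phi_r\|_{\lebe^p}\leq c\min\{s^{-1/p},r^{-1/p}\}\leq 2^{1/p}c\,(s+r)^{-1/p}.
\]
Consequently,
\[
\|v(s)\|_{\lebe^p}\leq c\int_0^sr^{-1/p}F(s-r)\dif r+c\int_0^\infty(s+r)^{-1/p}F(-r)\dif r=c\,I_-F(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \ref{itm:a}. By Theorem~\ref{thm:slice} and Proposition~\ref{prop:min},
\[
\|D^{k-1}u\|_{\lebe^p(\R^n_+)}\leq c\|\min\{I_+F,I_-F\}\|_{\lebe^p(\R)}\leq c'\|F\|_{\lebe^1(\R)}=2c'\|\A u\|_{\lebe^1(\R^n_+)},
\]
which is \ref{itm:b}.

For the converse we follow the usual route of cutting off a solution of $\A h=0$ (cf.\ \cite{Aronszajn,VS,GRVS}). Assume \ref{itm:b}. By taking real and imaginary parts, the estimate extends to complex valued maps. Suppose that \eqref{eq:E} fails, so that $\A(\zeta)a=0$ with $a\neq0$ and $0\neq\zeta=(\xi,z)\in\R^{n-1}\times\CC$. Replacing $\zeta$ by $-\zeta$ if necessary, we have $\Im z\geq0$. With $\zeta\cdot x=\xi\cdot x'+zt$, put
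\[
h(x)\coloneqq g(\zeta\cdot x)a,\qquad
g(\tau)\coloneqq
\begin{cases}
\ee^{\imag\tau}&\text{if }\Im z>0,\\
\ee^{-\tau^2}&\text{if }\Im z=0.
\end{cases}
\]
Then $\A h=g^{(k)}(\zeta\cdot x)\A(\zeta)a=0$. In the first case, each $|D^jh|$ is a positive multiple of $\ee^{-t\Im z}$. In the second, it is a positive multiple of $|g^{(j)}(\zeta\cdot x)|$, which is even in $x$ and decays rapidly away from the hyperplane $\zeta^\perp$. In both cases, Fubini's theorem shows that on the half balls $\Omega_R\coloneqq\{x\in\R^n_+\colon|x|<R\}$ with $R\geq1$ large,
\[
\sum_{j=0}^{k-1}\int_{\Omega_{2R}}|D^jh|\dif x\leq cR^{n-1},\qquad
\int_{\Omega_R}|D^{k-1}h|^p\dif x\geq\frac1cR^{n-1}.
\]
Choose $\eta\in\hold_c^\infty(\{|x|<2\})$ with $\eta=1$ on $\{|x|<1\}$, and let $u_R\coloneqq\eta(\,\cdot\,/R)h$. Since $\A h=0$, the Leibniz rule gives $|\A u_R|\leq cR^{-1}\sum_{j<k}|D^jh|$. Applying \ref{itm:b} to $u_R$, we obtain
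\[
R^{(n-1)/p}\leq c\|D^{k-1}u_R\|_{\lebe^p(\R^n_+)}\leq c'\|\A u_R\|_{\lebe^1(\Omega_{2R})}\leq c''R^{n-2}.
\]
As $(n-1)/p=n-2+\frac1n$, this is false for large $R$. Thus \eqref{eq:E}, and with it \ref{itm:a}, holds.
\end{proof}

\section{Trace estimates and examples}\label{sec:trace}

Although trace estimates were not needed above, they follow quickly from \eqref{eq:up}. We recover those of \cite[Thms.~1.2 and~1.3]{GRVS} for operators that satisfy both conditions in \ref{itm:a}. This is the case used in \cite{GRVS} to prove Theorem~\ref{thm:main}, and we make no claim for operators that are not elliptic.

We use two standard facts about the homogeneous Besov spaces on $\R^{n-1}$, for which we refer to \cite[Ch.~5]{Triebel}. First, if $K$ is a Schwartz function with integral zero, then $\|K_r*g\|_{\besov^0_{1,1}}\leq c\|g\|_{\lebe^1}$ uniformly in $r>0$. Second, $\|g\|_{\besov^m_{1,1}}\leq c\|D^mg\|_{\besov^0_{1,1}}$ for integers $m\geq1$ and $g\in\hold_c^\infty(\R^{n-1})$.

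\begin{corollary}
Let $n\geq2$ and let $\A$ satisfy \ref{itm:a} with $\nu=e_n$. Then, for $u\in\hold_c^\infty(\R^n,V)$,
\[
\|D^{k-1}u(\,\cdot\,,0)\|_{\lebe^1(\R^{n-1})}+\sum_{j=0}^{k-2}\|\partial_n^ju(\,\cdot\,,0)\|_{\besov^{k-1-j}_{1,1}(\R^{n-1})}\leq c\|\A u\|_{\lebe^1(\R^n_+)}.
\]
\end{corollary}

\begin{proof}
The first term is bounded by \eqref{eq:up} with $s=0$ and \eqref{eq:scaling}. Now let $k\geq2$. Each $\beta\neq(k-1)e_n$ of length $k-1$ has the form $\gamma+e_j$ with $j<n$. By \eqref{eq:B} with $l=n$, one of the $Z$-components of $B_nb$ is then $b_\beta$. We choose the left inverse $M$ so that, for each such $\beta$, $(My)_\beta$ is this component of $y$. Then $(M(w,0))_\beta=0$ for all $w\in W$. Since $\int\Phi=\varphi(0)=-M$, formula \eqref{eq:up} takes the form
\[
\partial^\beta u(\,\cdot\,,0)=\int_0^\infty K_r*\A u(\,\cdot\,,r)\dif r,
\]
where $K$ is a block of $\Phi$ with integral zero. The first fact gives $\|\partial^\beta u(\,\cdot\,,0)\|_{\besov^0_{1,1}}\leq c\|\A u\|_{\lebe^1(\R^n_+)}$. The second fact, with $g=\partial_n^ju(\,\cdot\,,0)$ and $m=k-1-j$, completes the proof.
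\end{proof}

We close with two examples that show the role of the constraint in \eqref{eq:ode}.

\begin{example}[The gradient]
For $\BB=D$ on scalar functions and $My=y_n$, we have $L=0$ and $C(\xi)=(\imag\xi,0)$. The Gramian is a positive constant and $\psi$ is a radial cut-off function. Formula \eqref{eq:rep} is the fundamental theorem of calculus for $r\mapsto\Psi_r*v(s+r)$, where the slice at distance $|r|$ is mollified at scale $|r|$.
\end{example}

\begin{example}[The Cauchy--Riemann operator]
For $n=2$, the operator $\BB v=(\partial_1v_1-\partial_2v_2,\ \partial_1v_2+\partial_2v_1)$ is elliptic but not boundary elliptic. Here $B_2$ is invertible, so $P=0$ and $G=0$. The integrating factor $\ee^{-L(\xi)}$ grows exponentially, and there is no constraint with which to cut it off.
\end{example}

\end{document}
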